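\documentclass[aps,prl,10pt,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dl}{d\log}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\pent}{\mathfrak{pent}}

\begin{document}
\title{String Monodromy at Every Multiplicity from a Supersymmetry Ward Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does low-energy consistency determine string amplitudes beyond four points? We study planar gluon effective theories whose tree amplitudes are independent of the spacetime dimension and obey one supersymmetry Ward identity. We prove that these theories are in bijection with Drinfeld associators, and that each obeys string monodromy at every multiplicity and every derivative order. If certain one-variable coefficient functions are bounded and decay in the left half-plane, all amplitudes are those of the open superstring, up to scale. Positivity is not needed. We also show that the four-dimensional hypotheses known to imply four-point monodromy cannot give these conclusions. For each $n\ge6$ there is an all-order $\mathcal N=4$ theory that satisfies them and violates $n$-gluon monodromy. Requiring scalar parity at every multiplicity does not restore monodromy for the full multiplet.
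\end{abstract}
\maketitle

Open-string tree amplitudes with different color orderings obey monodromy relations for any number of gluons \cite{monodromy}. The usual derivation deforms a contour on the disk. At four points the same relation is now known to follow from low-energy consistency. This leaves the rest of the tree-level S matrix open, because new contact interactions enter at each multiplicity.

Two lines of work lead to this question. Elvang, Herderschee, and Morales found that $\mathcal N=4$ supersymmetry and a six-scalar parity condition restrict four-point Wilson coefficients \cite{EHM}; related restrictions occur in the double-copy bootstrap \cite{CEH}. Sheng \cite{Sheng}, Sung \cite{Sung1}, and Huang, Wan, Wang, and Zhou \cite{HWWZ} established all-order constraints. These give four-point monodromy and, through a moment argument of Wan and Zhou \cite{WZ}, conditional Veneziano uniqueness. Sung then extended the four-point solutions with positive leading coefficient to all multiplicities and showed that the extension is not unique \cite{Sung2}. Earlier, Koerber and Sevrin constrained the D-brane action through order $\alpha'^4$ using BPS solutions \cite{KS}, and Barreiro and Medina used the Ward identity adopted below \cite{BM}. The superstring amplitudes are known to be computable from the Knizhnik--Zamolodchikov (KZ) associator \cite{assoc}. Here we prove a converse: every consistent theory in the class below comes from an associator.

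\emph{Setting and result.---}A \emph{theory} is a family of cyclic, gauge-invariant, color-ordered gluon amplitudes $A_n=\sum_{w\ge0}A_n^{(w)}$. The term of weight $w$ has mass dimension $4-n+2w$, and the series is formal. We require three conditions.
\begin{enumerate}
\item[(D)] $A_n$ is a function of $e_i\cdot e_j$, $e_i\cdot k_j$, and $s_{ij}$, multilinear in the polarizations. These variables obey only $k_i^2=e_i\cdot k_i=\sum_ik_i=0$. No Gram relation or Levi-Civita tensor is used.
\item[(L)] $A_3$ and all $A_n^{(0)}$ are the Yang--Mills amplitudes. The only singularities are simple planar poles. Each residue is the product of two lower amplitudes, summed over the exchanged gluon.
\item[(W)] $A_n=0$ whenever $e_i\cdot e_j=0$ for all $i,j$.
\end{enumerate}
Condition (W) is the supersymmetry Ward identity in the form of Ref.~\cite{BM}. In four dimensions it sets the all-plus and single-minus amplitudes to zero. Condition (D) takes the place of scalar parity. As in Ref.~\cite{Sheng}, write $A_4=BA_4^{\rm YM}$, $B=1-stf(s,t)$, and $c_{00}=f(0,0)$.

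An \emph{associator} is a complex group-like series $\Phi(\sX,\sY)$, without linear terms, that satisfies Drinfeld's pentagon equation \cite{Drinfeld,Furusho}.

\begin{theorem}\label{thm:class}
There is an explicit bijection $\Phi\mapsto A^\Phi$ from associators to theories. It sends $\Phi_{\rm KZ}(\alpha'\sX,\alpha'\sY)$ to the open superstring with slope $\alpha'$.
\end{theorem}

\begin{theorem}\label{thm:mono}
Let $\lambda^2=6c_{00}$ and $S_j=s_{01}+\dots+s_{0j}$. Every theory satisfies, for all $m\ge3$ and at every weight,
\begin{equation}
\sum_{j=1}^{m}e^{i\lambda S_j}A(1,\dots,j,0,j+1,\dots,m)=0 .
\label{eq:mono}
\end{equation}
\end{theorem}

For positive integers $\mathbf k=(k_1,\dots,k_d)$ with sum $|\mathbf k|$, Eq.~\eqref{eq:axis} of the Supplemental Material (SM) defines an \emph{axis function} $F_{\mathbf k}(s)$. It is one coefficient of the $(|\mathbf k|+4)$-gluon amplitude, evaluated with a single planar invariant nonzero. The first is $F_{(1)}(s)=f(s,0)$.

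\begin{theorem}\label{thm:unique}
Let $c_{00}$ be real. Suppose each $F_{\mathbf k}$ converges near zero, extends to a bounded holomorphic function on a half-plane $\operatorname{Re}s<\epsilon_{\mathbf k}$ with $\epsilon_{\mathbf k}>0$, and tends to zero as $s\to-\infty$. Then $c_{00}\ge0$, and every $A_n$ is the open-superstring amplitude with $\alpha'=\sqrt{6c_{00}}/\pi$.
\end{theorem}

An unsubtracted dispersion relation with a mass gap and a finite spectral measure $d\sigma(E)/E$ gives this hypothesis, whatever the sign of the measure. The value $\alpha'=0$ means pure Yang--Mills theory.

\begin{theorem}\label{thm:counter}
(i) For each $n\ge6$ there is a four-dimensional $\mathcal N=4$ theory that satisfies all hypotheses of Ref.~\cite{Sheng}, agrees with the superstring below $n$ points, and violates $n$-gluon monodromy.

(ii) There is a four-dimensional $\mathcal N=4$ theory whose purely bosonic amplitudes all equal those of the superstring, and which violates monodromy at twenty points.
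\end{theorem}

Both examples exist at all multiplicities and all derivative orders. Full proofs are in the SM.

\emph{Gauge invariance produces the moduli space.---}Draw each monomial of $A_n$ as a graph on the external legs. Gauge invariance and (W) show that $A_n$ is fixed by the coefficients of spanning trees. These coefficients obey the partial-fraction and integration-by-parts relations of logarithmic forms on $M_{0,n}$. Hence $A_n$ is a linear functional $Z_n$ applied to the Yang--Mills integrand. Factorization says that the residues of $Z_n$ lie on the faces of the associahedron.

\emph{The pentagon accounts for all contact freedom.---}An associator defines a formal integral over each associahedron, and hence a family $Z^\Phi$. Conversely, the first difference between two theories is a cocycle in a complex built from the $M_{0,n}$. We bound the space of such cocycles by the space of solutions of the linearized pentagon equation. Varying $\Phi$ saturates the bound.

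There is therefore one free coupling at weight two, and there are $\dim\grt_{1,w}$ at each weight $w\ge3$. Here $\grt_1$ is the Grothendieck--Teichm\"uller Lie algebra. A recent preprint proves that it is freely generated in weights $3,5,7,\dots$ \cite{DD}. Our proofs do not use that result.

\emph{An auxiliary leg forces monodromy.---}Suppose the left side of Eq.~\eqref{eq:mono} is nonzero. At its lowest weight it has no pole in any $s_{0j}$. Take its lowest order of vanishing as $k_0\to0$, over all multiplicities, and add one leg of momentum $-k_0$. Integration by parts then shows that the order of vanishing is higher, a contradiction. The only exception occurs at weight two and is removed by $\lambda^2=6c_{00}$.

\emph{Axis analyticity selects the superstring.---}Compare a theory with the superstring that has the same $c_{00}$. At the first depth where their associators differ, the differences of the axis functions are even or odd in $s$. Reflection makes them bounded entire functions, and decay makes them zero.

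\emph{Logical boundaries.---}Imposing (W) independently of the dimension is a real assumption. It does not follow from four-dimensional supersymmetry and scalar parity, so Theorems~\ref{thm:class}--\ref{thm:unique} do not contain the four-point theorem of Ref.~\cite{Sheng} as a special case. The strongest hope would be to obtain Eq.~\eqref{eq:mono} for all $m$ from those four-dimensional hypotheses alone. Theorem~\ref{thm:counter} disproves it. Two four-dimensional cases remain open: five-point monodromy, and monodromy of the bosonic amplitudes when scalar parity holds at every multiplicity.

\clearpage
\onecolumngrid
\begin{center}\large\bfseries Supplemental Material\end{center}
\setcounter{secnumdepth}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{supp.\arabic{equation}}

\section{Period systems from gauge invariance}\label{sm:period}

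\paragraph{Notation.}
Put $x_{ij}=-s_{ij}$ and place the legs on the sides of an $n$-gon. A chord $c$ cuts off an interval $I$ of legs. The variables $X_c=\sum_{i<j\in I}x_{ij}$ are independent kinematic coordinates. The dihedral cross ratios $u_c$ satisfy $\prod|z_i-z_j|^{x_{ij}}=\prod u_c^{X_c}$ \cite{Brown}. The forms $\dl u_c$ generate the algebra $H_n=\bigoplus_pH^p_n$ of logarithmic forms on $M_{0,n}$. Set $\varpi=\sum_cX_c\,\dl u_c$.

The real cell $\sigma$ of the given ordering is an associahedron. Its faces $\sigma_F$ are labeled by sets $F$ of noncrossing chords and are products of smaller cells. We orient cells as in disk integrals, and facets by $\sigma=(u_c>0)\times\sigma_c$. Write $r_c\eta=\Res_c(\dl u_c\wedge\eta)$. This algebra map keeps $\dl u_{c'}$ when $c'\ne c$ does not cross $c$, and kills the other generators.

A \emph{period system} is a family of cyclically invariant linear functionals $Z_n=\sum_{w\ge0}Z_n^{(w)}$ on $H_n^{n-3}$, with $Z_3=1$. The values of $Z_n^{(w)}$ are Laurent polynomials of degree $w-n+3$ in the $X_c$, with at most simple poles. We require
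\begin{align}
Z_n(\varpi\wedge\eta)&=0,\label{eq:ibp}\\
\Res_{X_c=0}Z_n(\omega)&=Z(\sigma_c|\Res_c\omega).\label{eq:res}
\end{align}
On a product of cells, $Z$ means the tensor product of the lower functionals. Relabeling defines $Z(\alpha|\omega)$ for every ordering $\alpha$. Equation~\eqref{eq:res} forces $Z^{(0)}$ to be the biadjoint scalar amplitude. The expanded disk integrals form a period system \cite{MSS,BD}.

\paragraph{Published input.}
We use three facts.
\begin{enumerate}
\item[(a)] For generic kinematics, $\overline H_n=H_n^{n-3}/\varpi\wedge H_n^{n-4}$ has dimension $(n-3)!$ \cite{Aomoto}. The functionals $Z^{(0)}(\alpha|\cdot)$ span its dual \cite{CHY}.
\item[(b)] Eliminate $k_n$, and let $\beta$ order the legs $1,\dots,n-2$. The coefficient of $(e_{n-1}\cdot e_n)(e_{\beta_1}\cdot k_{n-1})(e_{\beta_2}\cdot k_{\beta_1})\cdots$ in $A^{\rm YM}(\alpha)$ is $Z^{(0)}(\alpha|\cdot)$ applied to the Parke--Taylor form of $(n-1,\beta,n)$, up to a constant depending only on $n$ \cite{CSW}.
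\item[(c)] There is a form $\mathcal K_n\in H_n^{n-3}$, with coefficients polynomial in momenta and polarizations, such that $A^{\rm YM}(\alpha)=Z^{(0)}(\alpha|\mathcal K_n)$ for all $\alpha$ \cite{DT}. Its disk integral is the superstring amplitude \cite{MSS}.
\end{enumerate}

Let $\mathcal W_n$ be the space of gauge-invariant multilinear tensors that obey (D) and (W), with coefficients rational in the $s_{ij}$. Barreiro and Medina found $\dim\mathcal W_n=(n-3)!$ for $n\le7$ \cite{BM}. The next lemma gives this for all $n$. For related uniqueness results see Ref.~\cite{ART}.

\begin{lemma}\label{lem:tensor}
There is an isomorphism $W\mapsto\ell_W$ from $\mathcal W_n$ to $\overline H_n^{\,*}$ that sends $A^{\rm YM}(\alpha)$ to $Z^{(0)}(\alpha|\cdot)$. Each value $\ell_W(\omega)$ is a constant linear combination of coefficients of $W$.
\end{lemma}

\begin{proof}
Write $E_{ij}=e_i\cdot e_j$ and $y_{lm}=e_l\cdot k_m$. Eliminate $y_{ln}$ and $y_{n,n-1}$ by momentum conservation; the remaining variables are independent. Draw $E_{ij}$ as a marked edge and $y_{lm}$ as an arrow $l\to m$. A component of a monomial is either a tree whose arrows point toward its one marked edge, or an unmarked graph containing an oriented cycle. No arrow enters $n$, so $n$ is a leaf.

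\emph{Only one marked edge occurs at lowest order.}
Let $W_j$ be the nonzero part of $W$ with the fewest marked edges. By (W), $j\ge1$. Gauge invariance in leg $i$ gives
\begin{equation}
\sum_ly_{li}\,\partial W_j/\partial E_{il}=0.\label{eq:gauge}
\end{equation}
Fix a tree component $\tau$ and all other components. Let $W[\tau,e]$ be the coefficient in which the edge $e$ of $\tau$ is marked. If $\tau$ contains $\{n-1,n\}$, only that edge can be marked. Otherwise, for $i\le n-2$, the coefficient in Eq.~\eqref{eq:gauge} of $\tau$ oriented toward $i$ gives
\begin{equation}
\sum_{e\ni i}W[\tau,e]=0.\label{eq:vertex}
\end{equation}
Suppose one side of $\tau\setminus e$ contains neither $n-1$ nor $n$. The alternating sum of Eq.~\eqref{eq:vertex} over that side gives $W[\tau,e]=0$. Every marked edge therefore separates $n-1$ from $n$ within its component. Hence $j=1$, and $W$ is determined by $W_1$.

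\emph{Only spanning trees contribute.}
Let $a(\rho,r;\Gamma)$ be the coefficient with marked edge $\{r,n\}$, a tree $\rho\ni n-1$ oriented toward $r$, and cyclic components $\Gamma$. By Eq.~\eqref{eq:vertex}, moving the mark one step along the path from $n$ to $n-1$ changes the sign. So these coefficients determine $W_1$.

In Eq.~\eqref{eq:gauge} with $i=n-1$, substitute $y_{n,n-1}=-\sum_{m\le n-2}y_{nm}$. Take the coefficient of $y_{nm}$ times the monomial formed by $\Gamma$ and by $\rho$ oriented toward $n-1$. It equates $a(\rho,n-1;\Gamma)$ to a sum of terms with the arrow $n\to m$ and a marked edge at $n-1$. For $m\in\rho$ one term survives, and
\begin{equation}
a(\rho,m;\Gamma)=(-1)^{\operatorname{dist}(m,n-1)}a(\rho,n-1;\Gamma).\label{eq:root}
\end{equation}
For $m\in\Gamma$ none survives, since the marked edge no longer separates $n-1$ from $n$. Thus all coefficients with $\Gamma\ne\emptyset$ vanish, and we drop $\Gamma$.

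\emph{Partial fractions.}
Let $M$ be a connected graph on $\{1,\dots,n-1\}$ with one arrow leaving each vertex, and let $M_l$ omit the arrow leaving $l$. The coefficient of $M$ in Eq.~\eqref{eq:gauge} with $i=n$ gives
\begin{equation}
\sum_{l\text{ on the cycle of }M}a(M_l,l)=0.\label{eq:circuit}
\end{equation}
In the gauge $z_n=\infty$, the functions $C_{\rho,r}=\prod_{l\to m}(z_l-z_m)^{-1}$ span $H_n^{n-3}$ after multiplication by the standard measure. Equations~\eqref{eq:root} and \eqref{eq:circuit} are the Orlik--Solomon relations among them, and these are complete \cite{OS}. Hence $\ell_W(C_{\rho,r})=a(\rho,r)$ is well defined, and $W\mapsto\ell_W$ is injective.

\emph{Integration by parts.}
Take a tree $\tau$ on $S\subset\{1,\dots,n-2\}$, and a tree $\tau'$ on $\{1,\dots,n-1\}\setminus S$ rooted at $n-1$. For $i\in S$, consider the gauge variation in leg $i$. Extract the coefficient of $E_{n-1,n}$ times $\tau'$ times $\tau$ oriented toward $i$. It contains one coefficient of $W_2$ for each edge of $\tau$ at $i$. These cancel in the alternating sum over $i\in S$. The remaining terms have an arrow $i\to m$, and they vanish for $m\in S$ because a cycle forms. For any $i_0\in S$ this leaves
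\[
\ell_W\Big(C_{\tau,i_0}C_{\tau',n-1}\sum_{i\in S,\ m\notin S,\ m<n}\frac{x_{im}}{z_i-z_m}\Big)=0 .
\]
Two-component spanning forests span the forms one degree below the top. Thus $\ell_W$ annihilates $\varpi\wedge H_n^{n-4}$.

Finally, $A^{\rm YM}(\alpha)\in\mathcal W_n$, since a Yang--Mills diagram has at most $n-2$ momenta in its numerator. Parke--Taylor forms span $H_n^{n-3}$. By (b), a constant rescaling of $\ell$ therefore sends $A^{\rm YM}(\alpha)$ to $Z^{(0)}(\alpha|\cdot)$. Surjectivity follows from (a).
\end{proof}

\noindent\textbf{Corollary.} \emph{The formulas $Z_n=\ell_{A_n}$ and $A_n=Z_n(\mathcal K_n)$ are inverse bijections between theories and period systems.}

\begin{proof}
The two maps are inverse and commute with relabeling, because this holds on the spanning set of Yang--Mills amplitudes. Both have polynomial coefficients, so they preserve simple planar poles and commute with residues. On a pole, each of the two factorization conditions is bilinear in the two lower amplitudes. The maps carry one condition to the other for every pair of Yang--Mills orderings, hence for every pair in $\mathcal W_{n_1}\times\mathcal W_{n_2}$.
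\end{proof}

\section{The period system of an associator}\label{sm:construct}

\paragraph{Published input.}
Let $\fp_n$ be the holonomy Lie algebra of $M_{0,n}$, with generators $g_c$ dual to $\dl u_c$. Generators of noncrossing chords commute, $\fp_3=0$, and $\fp_4$ is free on $\sX,\sY$. The algebra $U\fp_n$ is Koszul, with dual $H_n$ \cite{Kohno}. Let $\pent_w$ be the space of Lie polynomials of degree $w\ge2$ that solve the linearized pentagon equation, and put $\pent_1=0$. The following facts are due to Drinfeld and Furusho \cite{Drinfeld,Furusho}.
\begin{enumerate}
\item[(d)] An associator satisfies $\Phi(\sX,\sY)\Phi(\sY,\sX)=1$ and, in the completion of $U\fp_5$,
\[
\Phi(g_{12},g_{23})\Phi(g_{34},g_{45})\Phi(g_{51},g_{12})\Phi(g_{23},g_{34})\Phi(g_{45},g_{51})=1,
\]
where $g_{12}$ belongs to the chord cutting off legs $1,2$, and so on.
\item[(e)] $\pent_2=\mathbb C[\sX,\sY]$, and $\pent_w=\grt_{1,w}$ for $w\ge3$. The group $\mathrm{GRT}_1=\exp\grt_1$ acts by $\Phi\mapsto\Phi(\gamma\sX\gamma^{-1},\sY)\gamma$. It is transitive on the associators with a given quadratic term.
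\item[(f)] For $\psi\in\grt_1$ and $\sZ=-\sX-\sY$,
\[
\psi(\sX,\sY)=\psi(\sZ,\sY)+\psi(\sX,\sZ),\qquad[\sY,\psi(\sX,\sY)]+[\sZ,\psi(\sX,\sZ)]=0 .
\]
\end{enumerate}

\paragraph{Formal integration.}
We imitate Brown's integration by Stokes' theorem \cite{Brown}, with $\Phi$ in place of $\Phi_{\rm KZ}$. Let $P_n$ be a left torsor under $\exp\fp_n$. Choose a point $p_T\in P_n$ for each triangulation $T$ so that
\[
p_{T'}=\Phi(g_c,g_{c'})\,p_T
\]
when $T'$ is obtained by flipping $c$ to $c'$. This is consistent. The associahedron is simply connected, its square faces involve commuting factors, and its pentagonal faces give (d).

Let $\mathcal O(P_n)$ be the polynomial functions on $P_n$, and let $\partial_c$ be the derivative along $g_c$. The algebra $\Omega_n=\mathcal O(P_n)\otimes H_n$, with $d=\sum_c\dl u_c\,\partial_c$, is the Koszul complex. Its only cohomology is the constants.

A chord $c$ gives an equivariant map $P_{n_1}\times P_{n_2}\to P_n$ sending $(p_{T_1},p_{T_2})$ to $p_{T_1\cup c\cup T_2}$. Together with $r_c$ on forms, pullback defines a map of differential algebras $r_c:\Omega_n\to\Omega_{n_1}\otimes\Omega_{n_2}$. Restrictions along noncrossing chords commute.

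On a vertex, define the integral as evaluation with the orientation sign. On a face of positive dimension every top form is exact, and we define recursively
\begin{equation}
\int_{\sigma_F}d\eta=-\sum_c\int_{\sigma_{F\cup c}}r_c\eta .\label{eq:stokes}
\end{equation}
Two primitives differ by an exact form, or by a constant on an edge. The difference contributes zero because the boundary of a boundary vanishes. On a product of cells, the product of the integrals obeys the same recursion, so Fubini's theorem holds.

Since $\Phi$ has no linear term, there is a function $\log u_c\in\mathcal O(P_n)$ with differential $\dl u_c$ that vanishes at every $p_T$. Put $U=\exp\sum_cX_c\log u_c$ and $X_F=\prod_{c\in F}X_c$, and define
\begin{equation}
Z_n^\Phi(\omega)=\sum_F\frac1{X_F}\int_{\sigma_F}r_F(U)\Res_F\omega,\qquad A_n^\Phi=Z_n^\Phi(\mathcal K_n).\label{eq:ZPhi}
\end{equation}

\begin{lemma}\label{lem:exist}
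$Z^\Phi$ is a period system. Its weight-$w$ part depends only on the terms of $\Phi$ of degree at most $w$.
\end{lemma}

\begin{proof}
The construction is cyclically invariant, and Eq.~\eqref{eq:res} follows from Fubini's theorem. Take $\omega=\varpi\wedge\eta$ and a face $G$. The terms of $\varpi$ with chords outside $G$ contribute
\[
(-1)^{|G|}X_G^{-1}\int_{\sigma_G}d\big(r_G(U)\Res_G\eta\big).
\]
For a chord $c$ compatible with $G$, the term $X_c\,\dl u_c$ contributes on the face $G\cup c$ the amount
\[
(-1)^{|G|}X_G^{-1}\int_{\sigma_{G\cup c}}r_c\big(r_G(U)\Res_G\eta\big).
\]
These cancel by Eq.~\eqref{eq:stokes}, which proves Eq.~\eqref{eq:ibp}. For the last claim, filter $\Omega_n$ by polynomial weight plus form degree. Primitives can be chosen in the same filtration level, and restriction on level $w$ involves $\Phi$ only through degree $w$.
\end{proof}

\paragraph{Recovering the associator.}
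Use the ordered points $0,z_1,\dots,z_r,1,\infty$. For a word $v\in\{0,1\}^r$ put $\omega_v=\bigwedge_i\dl(z_i-v_i)$. Call $v$ convergent if $v_1=1$ and $v_r=0$; then $\omega_v$ has no residue on any facet.

Let $p_0,p_1\in P_4$ be the endpoints $z=0,1$. Let $L_v(\gamma p_0)$ be the coefficient in $\gamma$ of the reversed word $v$, with $0\mapsto\sX$ and $1\mapsto\sY$. Then $dL_{vb}=L_v\,\dl(z-b)$, and $L_v(p_1)$ is the corresponding coefficient $\Phi_v$. Forgetting points maps flips to flips or to the identity, so it gives maps $P_n\to P_4$ and functions $L_v(z_i)$.

For convergent $v$ we claim
\begin{equation}
\int_\sigma\frac{(\log z_r)^j}{j!}\,\omega_v=\pm(-1)^j\,\Phi_{v0^j},\label{eq:words}
\end{equation}
with a sign depending only on $r$. Integrate successively in $z_1,z_2,\dots$, using the functions $L$ as primitives. At the first step the facets are of three kinds.
\begin{itemize}
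\item On $\{0,z_1,\dots,z_i\}$ the primitive vanishes, because its word contains the letter $1$.
\item On $\{z_i,\dots,z_r,1\}$ the form $\dl z_r$ restricts to zero.
\item On a cluster containing two of $z_2,\dots,z_r$, two one-forms depend on the same coordinate, so their product vanishes.
\end{itemize}
Only $\{z_1,z_2\}$ remains, and the later steps are identical. The result is $\pm\int(\log z)^jdL_v/j!$ on the interval. Since $\log z$ vanishes at $p_0$ and $p_1$, integrating by parts $j$ times gives Eq.~\eqref{eq:words}.

Every word is a shuffle polynomial in convergent words and single letters. Hence $Z^\Phi$ determines $\Phi$.

Let $\zeta_\Phi(k_1,\dots,k_d)$ be $(-1)^d$ times the coefficient of $\sX^{k_d-1}\sY\cdots\sX^{k_1-1}\sY$. For $\Phi_{\rm KZ}$ it is the multiple zeta value. Take $v=10^{k_1-1}\cdots10^{k_d-1}0$. Set $X_c=-s$ for the chord with $u_c=z_r$, and set the other $X_c$ to zero. The axis function is
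\begin{equation}
F_{\mathbf k}(s)=\pm Z_{|\mathbf k|+4}(\omega_v),\qquad\text{so that}\qquad
F_{\mathbf k}(s)=\sum_{j\ge0}\zeta_\Phi(k_1,\dots,k_d+1+j)\,s^j\quad\text{for }Z=Z^\Phi .\label{eq:axis}
\end{equation}
The form $\omega_v$ is a single $C_{\rho,r}$ up to sign, so $F_{\mathbf k}$ is proportional to one coefficient of the gluon amplitude. The same integration by parts, applied to $Z_4(\dl(1-z))=B/t$, gives $f(s,0)=F_{(1)}(s)$. In particular $c_{00}=\zeta_\Phi(2)$.

\section{Complete contact freedom and classification}\label{sm:class}

Let $Z^{\rm reg}$ be the part of $Z$ with no negative power of any $X_c$. By Eq.~\eqref{eq:res} it determines $Z$. The corresponding part of Eq.~\eqref{eq:ibp} is
\[
Z^{\rm reg}_{n+1}(\varpi\wedge\eta)+\sum_cZ^{\rm reg}(\sigma_c|r_c\eta)=0 .
\]
Suppose two period systems agree below weight $w$. Let $\delta Z$ be the weight-$w$ difference of their regular parts. Since $Z_n^{\rm reg}$ has positive weight for $n\ge4$, only chords that cut off a triangle contribute:
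\begin{equation}
\delta Z_{n+1}(\varpi\wedge\eta)\pm\sum_{i=0}^{n}(-1)^i\,\delta Z_n(r_i\eta)=0,\qquad\delta Z_3=0.\label{eq:cocycle}
\end{equation}
Here $r_i$ restricts to the polygon without vertex $i$. The alternating signs are the boundary orientations of $z_1<\dots<z_n$, and the overall sign depends only on $n$. Let $\mathcal D_w$ be the space of polynomial solutions of weight $w$.

Alm identified a closely related cohomology, without kinematic variables, with $\grt_1$ plus two classes \cite{Alm}. His proof also passes through framed configurations. The next lemma includes the dependence on the $X_c$.

\begin{lemma}\label{lem:bound}
$\dim\mathcal D_w\le\dim\pent_w$ for every $w\ge1$.
\end{lemma}

\begin{proof}
Identify $X_c$ with $g_c\in V_n=\fp_n/[\fp_n,\fp_n]$. Let $\mathcal C_n=H_n^*\otimes\Sym V_n$, with the differential dual to $\varpi\wedge$. Give $(H_n^p)^*\otimes\Sym^qV_n$ weight $p+q$ and degree $n-1-p$. Form the total complex over $n$ by adding $\sum_i(-1)^id^i$, where $d^i$ is dual to $r_i$. In positive weight this complex starts in degree two, because $p\le n-3$. Thus $\mathcal D_w$ is its second cohomology in weight $w$.

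Let $\ff_n$ be generated by $\mathsf t_{ij}=\mathsf t_{ji}$, $1\le i,j\le n$. The relations say that $\mathsf t_{ii}$ is central, that $\sum_j\mathsf t_{ij}=0$, and that $[\mathsf t_{ij},\mathsf t_{kl}]=0$ for disjoint pairs. For vertices $a<b$ of the polygon, put $g_{(a,b)}=\frac12\sum_{i,j\in I}\mathsf t_{ij}$, where $I$ is the set of legs between them. These elements form a basis of the abelianization $V_n'$. Those of chords generate $\fp_n$, and those of sides span a central complement.

Any map $h$ of sets of legs induces the homomorphism $\mathsf t_{ij}\mapsto\sum_{h(i')=i,\,h(j')=j}\mathsf t_{i'j'}$. Consequently a monotone map $\phi$ of the vertex sets $\{0,\dots,n-1\}$ induces $g_{(a,b)}\mapsto g_{(\phi a,\phi b)}$, with $g_{(a,a)}=0$. This makes $\ff$ a cosimplicial Lie algebra, with $\ff_n$ in degree $n-1$.

Consider the inclusions into Chevalley--Eilenberg complexes
\[
\mathcal C_n\subset\Lambda\fp_n\otimes\Sym V_n\subset\Lambda\ff_n\otimes\Sym V_n',
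\]
where the Lie algebras act on polynomials by multiplication. They commute with the $d^i$. The first is a quasi-isomorphism by the Koszul property, as one sees by filtering by $q$. The second only adds the Koszul complex of the central complement, so it too is a quasi-isomorphism.

In the last complex take cosimplicial cohomology first. At fixed weight the spectral sequence converges, since $p$ and $q$ are bounded. By the Eilenberg--Zilber theorem, the cohomology of $\Lambda^p\ff\otimes\Sym^qV'$ is a direct summand of $H(\ff)^{\otimes p}\otimes H(V')^{\otimes q}$.

The cosimplicial space spanned by the vertices is acyclic: its normalized complex is an isomorphism $\mathbb C\to\mathbb C$. Its exterior square is $V'$, so $H(V')=0$. In weight at least two, $\ff_n=\fp_n$ vanishes for $n\le3$. Therefore $H^j(\ff)=0$ for $j<3$, and
\[
H^3(\ff)_w=\ker(\fp_4\to\fp_5)_w=\pent_w\qquad(w\ge2).
\]
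Only terms with $q=0$ and $n-1\ge3p$ survive, and they have degree at least $2p$. In degree two and positive weight this leaves only $H^3(\ff)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Sec.~\ref{sm:period} we may work with period systems. Section~\ref{sm:construct} shows that $\Phi\mapsto Z^\Phi$ is injective. For surjectivity, suppose $Z$ agrees with $Z^\Phi$ below weight $w$. The induction starts from $\Phi=1$, since $\mathcal D_1=0$.

For each $\psi\in\pent_w$ there is an associator $\Phi'=\Phi+\psi+(\text{higher degree})$. For $w=2$ rescale $\Phi_{\rm KZ}$, and for $w\ge3$ use (e). By Lemma~\ref{lem:exist}, $Z^{\Phi'}-Z^\Phi$ gives an element of $\mathcal D_w$. By Eq.~\eqref{eq:words}, its values on the convergent forms $\omega_v$ of length $w$ are $\pm\psi_v$. These values determine $\psi$, because a Lie polynomial annihilates shuffle products.

So evaluation on these forms maps $\mathcal D_w$ onto a space containing a copy of $\pent_w$. By Lemma~\ref{lem:bound} it is an isomorphism onto that copy. Hence one choice of $\psi$ gives $Z=Z^{\Phi'}$ through weight $w$. The successive associators converge degree by degree.

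The disk integrals form a period system whose values on convergent words are multiple zeta values. Its associator is therefore $\Phi_{\rm KZ}$.
\end{proof}

\section{Monodromy at every multiplicity}\label{sm:mono}

Theorem~\ref{thm:mono} is an amplitude counterpart of Furusho's theorem that the pentagon implies the hexagons \cite{Furusho}. The proof below is direct and does not use Theorem~\ref{thm:class}.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Orient each cell by increasing $z_0$, followed by a fixed orientation for the other legs. Put
\[
R_m(\omega)=\sum_{j=1}^me^{i\lambda(x_{01}+\dots+x_{0j})}Z(1,\dots,j,0,j+1,\dots,m|\omega).
\]
Both signs of $\lambda$ are allowed, so it suffices to prove $R_m=0$. Suppose not. Let $w$ be the lowest weight at which some $R_m$ is nonzero, and let $R$ now denote that component.

\emph{Poles.}
A cyclic shift of $1,\dots,m$ multiplies the full sum by a phase, so $R$ is cyclically invariant. It also obeys Eq.~\eqref{eq:ibp}. Every channel of $R_m$ is an interval $I$ of the legs $1,\dots,m$. By Eq.~\eqref{eq:res} and the minimality of $w$, its residue is $R_{m-|I|+1}\otimes Z^{(0)}$. The two three-point orderings have opposite signs, so $R_2=0$. Poles therefore occur only for $2\le|I|\le m-2$.

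In particular $R_3$ is a polynomial of degree $w-1$. For $w\le1$, Eq.~\eqref{eq:ibp} forces it to vanish. For $w=2$, inserting $-1/(st)+c_{00}$ into the four-point sum gives a multiple of $3c_{00}-\lambda^2/2=0$. Thus $R_3=0$ unless $w\ge3$.

Let $\fm$ be the ideal generated by the invariants $x_{0j}$. For $m\ge4$, no denominator of $R_m$ lies in $\fm$. Let $\nu$ be the least order of vanishing along $\fm$ of any $R_m(\omega)$ with $m\ge4$. It is finite, because $R_3$ is a residue of $R_4$.

\emph{The auxiliary leg.}
Fix $m\ge4$ and insert a leg $b$ between $a$ and $a+1$. Let $\Omega$ be a top form on the moduli space of legs $1,\dots,m$. Fix three of these points, with $z_k=\infty$ for some $k\ne a,a+1$. Set
\[
\theta_i=\dl(z_0-z_i),\qquad\varphi_i=\dl(z_b-z_i),\qquad\chi=\dl(z_0-z_b).
\]
Omitting wedge signs, $\theta_i\chi-\varphi_i\chi=\theta_i\varphi_i$. Equation~\eqref{eq:ibp} with $\eta=\chi\Omega$ becomes
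\begin{equation}
\sum_{i\ne k}(x_{0i}+x_{bi})R_{m+1}(\theta_i\chi\Omega)=\sum_{i\ne k}x_{bi}R_{m+1}(\theta_i\varphi_i\Omega).\label{eq:aux}
\end{equation}

Work in the local ring of the locus where all invariants of legs $0$ and $b$ vanish. Only four channels vanish there: $x_{ab}$, $x_{b,a+1}$, $X_{0ab}$, and $X_{0,b,a+1}$. Their residues are regular on this locus. Each $R_{m+1}$ in Eq.~\eqref{eq:aux} is therefore a sum of four simple poles and a regular remainder. The residues are as follows.
\begin{itemize}
\item At $x_{ab}=0$ only $\theta_a\varphi_a\Omega$ has a residue, equal to $\pm R_m(\theta_a\Omega)$. At $x_{b,a+1}=0$ the residue is $\mp R_m(\theta_{a+1}\Omega)$.
\item At $X_{0ab}=0$ only the forms with $i=a$ have residues, equal to $R_3\cdot Z^{(0)}(\Omega)$. We write $R_3$ as a polynomial in $x_{0a},x_{0b}$. Equation~\eqref{eq:ibp} gives $-x_{0b}R_3(\theta_a\chi)=x_{ab}R_3(\theta_a\varphi_a)$.
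\end{itemize}
Now set $x_{0b}=0$. Then $R_3(\theta_a\varphi_a)=0$, and the remaining residue at $X_{0ab}$ is $\kappa x_{0a}^{w-1}Z^{(0)}(\Omega)$ for a constant $\kappa$. The last channel similarly gives $\kappa'x_{0,a+1}^{w-1}Z^{(0)}(\Omega)$. By cyclic invariance, $\kappa$, $\kappa'$, and the signs do not depend on $a$.

\emph{The order of vanishing.}
Put $\nu'=\nu$ if $\kappa=\kappa'=0$, and $\nu'=\min(\nu,w-1)$ otherwise. Every $R_{m+1}$ in Eq.~\eqref{eq:aux} and every residue vanishes to order at least $\nu'$ along $\fm$. So does each regular remainder, since none of the four denominators lies in $\fm$.

In Eq.~\eqref{eq:aux} each pole is multiplied by its own denominator. We may therefore set $x_{bi}=-x_{0i}$. The regular remainders drop out on the left and contribute only to $\fm^{\nu'+1}$ on the right. Let $L(\theta)$ be the part of $R_m(\theta\Omega)$ of order $\nu'$. We obtain
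\begin{equation}
\pm L(\theta_a-\theta_{a+1})=\Big[(\kappa x_{0a}^{w-1}+\kappa'x_{0,a+1}^{w-1})Z^{(0)}(\Omega)\Big]_{\text{order }\nu'} .\label{eq:leading}
\end{equation}

If $\kappa=\kappa'=0$, or if $\nu'<w-1$, then $\nu'=\nu$ and the right side vanishes. The forms $(\theta_a-\theta_{a+1})\Omega$ span all top forms. Every $R_m$ with $m\ge4$ then vanishes to order greater than $\nu$, a contradiction.

In the remaining case $(\kappa,\kappa')\ne0$, $w\ge3$, and $\nu'=w-1$. Choose $\Omega$ with $Z^{(0)}(\Omega)\ne0$. Summing Eq.~\eqref{eq:leading} over $a$ gives $(\kappa+\kappa')\sum_ax_{0a}^{w-1}=0$, so $\kappa'=-\kappa$. Equation~\eqref{eq:ibp} with $\eta=\Omega$ says $L(\sum_jx_{0j}\theta_j)=0$, which now reads $\kappa\sum_jx_{0j}^w=0$. These power sums do not vanish identically on $\sum_jx_{0j}=0$. Hence $\kappa=\kappa'=0$, again a contradiction.
\end{proof}

\section{Axis analyticity and conditional superstring uniqueness}\label{sm:unique}

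The \emph{depth} of a word is its degree in $\sY$. The next lemma is the associator form of the parity theorem for multiple zeta values \cite{IKZ}. The idea of recovering a spectral function from its even part comes from the four-point arguments of Refs.~\cite{WZ,Sheng,HWWZ}.

\begin{lemma}\label{lem:parity}
Let $\Phi\ne\Phi'$ be associators with the same quadratic term, and let $d$ be the least depth at which they differ. The depth-$d$ part of $\Phi-\Phi'$ is a Lie series that contains only degrees $w\equiv d\pmod2$.
\end{lemma}

\begin{proof}
By (e), $\Phi=\Phi'(\gamma\sX\gamma^{-1},\sY)\gamma$, where $\gamma$ is the $\mathrm{GRT}_1$ exponential of some $\psi\in\grt_1$. Every term of $\Phi'-1$ has positive depth. So the lowest-depth part of $\Phi-\Phi'$ is the lowest-depth part $\psi_d$ of $\psi$.

The second identity in (f) shows that $[\sZ,\psi(\sX,\sZ)]$ has depth greater than $d$. The map $[\sX,\cdot\,]$ is injective on Lie elements of positive depth, so $\psi(\sX,\sZ)$ also has depth greater than $d$. The first identity in (f) now gives $\psi_d(\sX,\sY)=\psi_d(-\sX,\sY)$.
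\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Write the theory as $A^\Phi$. Choose $\alpha'$ with $\alpha'^2=6c_{00}/\pi^2$, taking $\alpha'\ge0$ if $c_{00}\ge0$. The associator $\Phi'=\Phi_{\rm KZ}(\alpha'\sX,\alpha'\sY)$ has the same quadratic term as $\Phi$. Its axis functions are
\[
F'_{\mathbf k}(s)=\alpha'^{\,|\mathbf k|+1}\sum_{0<n_1<\dots<n_d}\frac1{n_1^{k_1}\cdots n_d^{k_d}\,(n_d-\alpha's)} .
\]
By Lemma~\ref{lem:parity} and Eq.~\eqref{eq:axis}, $F_{(1)}-F'_{(1)}$ is odd. Hence
\[
F_{(1)}(s)+F_{(1)}(-s)=\sum_{m\ge1}\frac{2\alpha'^2}{m^2-\alpha'^2s^2}.
\]
If $c_{00}<0$, the right side has poles on the imaginary axis, where the left side is holomorphic. Thus $c_{00}\ge0$, and every $F'_{\mathbf k}$ satisfies the hypothesis of the theorem.

Suppose $\Phi\ne\Phi'$, and take $d$ from Lemma~\ref{lem:parity}. For each $\mathbf k$ of length $d$, the difference $F_{\mathbf k}-F'_{\mathbf k}$ is even or odd. It is bounded and holomorphic on a half-plane containing $\operatorname{Re}s\le0$, so reflection extends it to a bounded entire function. It is constant by Liouville's theorem, and zero by the decay condition.

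All convergent coefficients of depth $d$ in $\Phi-\Phi'$ therefore vanish. Modulo shuffle products, every word of length at least two is a combination of convergent words of the same depth. So the Lie series in Lemma~\ref{lem:parity} is zero, a contradiction.
\end{proof}

\section{Four-dimensional counterexamples}\label{sm:counter}

In this section an \emph{$\mathcal N=4$ theory} is a formal single-trace deformation of the super Yang--Mills Lagrangian, invariant under gauge, Lorentz, and $SU(4)$ transformations, whose tree superamplitudes $\mathcal A$ are annihilated by all sixteen supercharges. We use the on-shell superspace of Ref.~\cite{EHM}. The dimensionally reduced superstring $\mathcal A^0$ is such a theory, and it satisfies scalar parity at every multiplicity \cite{Sung2}.

Let $Q^{16}$ be the product of the supercharges, which anticommute when momentum is conserved. For a local operator $O$, let $\delta_O\mathcal A$ be the first-order change of the amplitudes when $O$ is added to the Lagrangian. First-order deformations of the form $Q^{16}O$ are standard \cite{MS}. We need an all-order version with control over the external states.

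\begin{lemma}\label{lem:flow}
Let $O$ be a single-trace, gauge-invariant Lorentz and $SU(4)$ singlet, each of whose terms contains at least $n\ge6$ fields. There is a family of $\mathcal N=4$ theories, formal in $t$, with
\begin{equation}
\frac{d\mathcal A}{dt}=Q^{16}\,\delta_O\mathcal A,\qquad\mathcal A|_{t=0}=\mathcal A^0 .\label{eq:flow}
\end{equation}
\end{lemma}

\begin{proof}
Suppose a Lagrangian has been found modulo $t^{k+1}$, with supersymmetric amplitudes that obey Eq.~\eqref{eq:flow} modulo $t^k$. Integrating Eq.~\eqref{eq:flow} once more defines $\mathcal A$ modulo $t^{k+2}$. The result is supersymmetric, because every supercharge annihilates the image of $Q^{16}$. It is cyclic and invariant, and its poles are simple and planar.

On a pole, the residue of $\delta_O\mathcal A$ is the sewn sum $\delta_O\mathcal A_L\,\mathcal A_R+\mathcal A_L\,\delta_O\mathcal A_R$. A supercharge acts on a sewn product as a derivation, and it annihilates $\mathcal A_L$ and $\mathcal A_R$. The residue of $Q^{16}\delta_O\mathcal A$ is therefore $d(\mathcal A_L\mathcal A_R)/dt$ modulo $t^{k+1}$. Thus $\mathcal A$ factorizes modulo $t^{k+2}$.

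It remains to correct the Lagrangian at order $t^{k+1}$. At the lowest multiplicity $N\ge n$ where its amplitudes differ from $\mathcal A$, the difference has no residues. The variety of spinors obeying momentum conservation is a complete intersection. It is smooth unless both spinor matrices have rank at most one, which happens in codimension $2N-5$. It is therefore normal, and the difference is a polynomial at each derivative order.

A cyclic invariant polynomial with the correct helicities is the matrix element of a single-trace operator built from field strengths, fermions, scalars, and covariant derivatives. Add this operator and proceed to $N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Each power of $t$ raises the derivative order, so we may set $t=1$. If $O$ has $n$ fields, the amplitudes below $n$ points are unchanged. The $n$-point amplitude changes by $Q^{16}$ applied to the $n$-point matrix element of $O$.

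Suppose $O_0$ is an invariant polynomial in the spinors and Grassmann variables, with the correct helicities and $Q^{16}O_0\ne0$. Choose a generic kinematic point $k^*$. Choose a homogeneous polynomial $h$ in the $s_{ij}$ that is nonzero at $k^*$ and vanishes at all its other permutations. Let $O$ be an operator whose $n$-point matrix element is the cyclic sum of $hO_0$.

The superstring obeys Eq.~\eqref{eq:mono}. At the lowest order of the deformation the phases can be replaced by one, and at $k^*$ exactly one ordering contributes. Monodromy therefore fails at $n$ points.

(i) Take
\[
O_0=\langle12\rangle^2[34][45]\cdots[n3]\prod_{a=1}^4\eta_{1a}\eta_{2a}.
\]
Then $Q^{16}O_0\propto\delta^{(8)}(\widetilde Q)\,[12]^4\langle12\rangle^2[34]\cdots[n3]$, which is nonzero. It lies in the MHV sector, so the failure is visible in the $n$-gluon amplitude. The six-scalar amplitudes are NMHV and are unchanged, even for $n=6$. Scalar parity and the positive four-point measure of Ref.~\cite{Sheng} are thus preserved.

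(ii) Take twenty fermions,
\[
O_0=[12][34]\cdots[19,20]\prod_{j=1}^5\det\big(\eta_{4j-3},\eta_{4j-2},\eta_{4j-1},\eta_{4j}\big).
\]
We first check that $Q^{16}O_0\ne0$. By skew Howe duality, the $SU(4)$ singlets of degree twenty in $\eta$ form an irreducible $GL(20)$ module. Pairs of rank-two spinor matrices obeying momentum conservation form one $GL(20)$ orbit, and $Q^{16}$ is covariant. If $Q^{16}$ annihilated the product of determinants for all kinematics, it would annihilate the whole module. But it does not annihilate $\prod_a\eta_{1a}\cdots\eta_{5a}$ at generic kinematics.

In a tree diagram for $\delta_O\mathcal A$, each of the twenty fermion legs of $O$ leads to a subtree containing an external fermion. Each supercharge changes the statistics of one external leg. Every nonzero component of $Q^{16}\delta_O\mathcal A$ therefore has at least four external fermions. By Eq.~\eqref{eq:flow}, all purely bosonic amplitudes are independent of $t$.
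\end{proof}

\begin{thebibliography}{99}
\bibitem{monodromy} E.~Plahte, Nuovo Cim. A \textbf{66}, 713 (1970); N.~E.~J.~Bjerrum-Bohr, P.~H.~Damgaard, and P.~Vanhove, arXiv:0907.1425; S.~Stieberger, arXiv:0907.2211.
\bibitem{EHM} H.~Elvang, A.~Herderschee, and R.~Morales, \emph{String theory from maximal supersymmetry}, arXiv:2601.11705.
\bibitem{CEH} A.~S.-K.~Chen, H.~Elvang, and A.~Herderschee, \emph{Emergence of string monodromy in effective field theory}, arXiv:2212.13998.
\bibitem{Sheng} J.~Sheng, \emph{Four-point string monodromy from six-point supersymmetric consistency}, arXiv:2609.25025.
\bibitem{Sung1} I.~Sung, \emph{Six-point consistency and uniqueness of the Veneziano amplitude}, arXiv:2609.29919.
\bibitem{HWWZ} Y.-t.~Huang, S.-L.~Wan, Z.-H.~Wang, and S.-Y.~Zhou, \emph{Infrared consistency and the uniqueness of string amplitudes}, arXiv:2610.02124.
\bibitem{WZ} S.-L.~Wan and S.-Y.~Zhou (2026), as described in Refs.~\cite{Sheng,HWWZ}.
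\bibitem{Sung2} I.~Sung, \emph{All-multiplicity completion of maximally supersymmetric gauge amplitudes}, arXiv:2610.10712.
\bibitem{KS} P.~Koerber and A.~Sevrin, hep-th/0108169 and hep-th/0208044.
\bibitem{BM} L.~A.~Barreiro and R.~Medina, arXiv:1208.6066 and arXiv:1310.5942.
\bibitem{assoc} J.~M.~Drummond and E.~Ragoucy, arXiv:1301.0794; J.~Broedel, O.~Schlotterer, S.~Stieberger, and T.~Terasoma, arXiv:1304.7304.
\bibitem{Drinfeld} V.~G.~Drinfeld, Leningrad Math. J. \textbf{2}, 829 (1991), Sec.~5.
\bibitem{Furusho} H.~Furusho, \emph{Pentagon and hexagon equations}, Ann. of Math. \textbf{171}, 545 (2010).
\bibitem{DD} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (2026), github.com/openai/math.
\bibitem{Brown} F.~Brown, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 371 (2009).
\bibitem{MSS} C.~R.~Mafra, O.~Schlotterer, and S.~Stieberger, arXiv:1106.2645 and arXiv:1106.2646.
\bibitem{BD} F.~Brown and C.~Dupont, Commun. Math. Phys. \textbf{382}, 815 (2021).
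\bibitem{Aomoto} H.~Esnault, V.~Schechtman, and E.~Viehweg, Invent. Math. \textbf{109}, 557 (1992); S.~Yuzvinsky, Commun. Algebra \textbf{23}, 5339 (1995).
\bibitem{CHY} F.~Cachazo, S.~He, and E.~Y.~Yuan, arXiv:1309.0885.
\bibitem{CSW} C.~Cheung, C.-H.~Shen, and C.~Wen, arXiv:1705.03025.
\bibitem{DT} Y.-J.~Du and F.~Teng, arXiv:1703.05717.
\bibitem{ART} N.~Arkani-Hamed, L.~Rodina, and J.~Trnka, arXiv:1612.02797.
\bibitem{OS} P.~Orlik and L.~Solomon, Invent. Math. \textbf{56}, 167 (1980).
\bibitem{Kohno} T.~Kohno, Invent. Math. \textbf{82}, 57 (1985).
\bibitem{Alm} J.~Alm, \emph{The Grothendieck--Teichm\"uller Lie algebra and Brown's dihedral moduli spaces}, arXiv:1805.06684.
\bibitem{IKZ} K.~Ihara, M.~Kaneko, and D.~Zagier, Compos. Math. \textbf{142}, 307 (2006).
\bibitem{MS} M.~Movshev and A.~Schwarz, arXiv:0910.0620.
\end{thebibliography}
\end{document}
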